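# Polynomial splines on three-dimensional T-meshes: Instability of the dimension in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splines on T-meshes permit local refinement in geometric design and numerical simulation, and a dimension formula is the usual test of whether a proposed basis is complete. In the plane, the dimension is combinatorial whenever the degree $m$ and the smoothness $r$ satisfy $m\ge 2r+1$ in both variables. We show that no condition on degree and smoothness has this effect in three or more variables. For all degrees and smoothness orders $0\le r_i<m_i$, including continuous trilinear and $C^1$ tricubic splines, the dimension reproduces the nullity of an arbitrary matrix of integer polynomials, evaluated at cross-ratio coordinates of the knots. The meshes have two layers, and each cell is a union of at most four cells of a tensor-product grid. It follows that deciding instability is complete for the existential theory of the reals. We also give two sufficient conditions for stability.

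**Keywords:** Trivariate splines, T-meshes, Box partitions, Dimension instability, Central polynomials

## 1. Introduction

Tensor-product splines are a standard representation in geometric design and isogeometric analysis, but a new knot always propagates through the whole domain. T-meshes, also called box partitions, avoid this by allowing mesh faces to end in the interior. They underlie PHT-splines [7], LR B-splines [8] and finite elements with hanging nodes. A basis for the full spline space can be indexed by mesh entities only if the dimension is *stable*, that is, unchanged when the knots move without changing their order.

The planar situation has been studied extensively. Deng, Chen and Feng [6] gave a dimension formula for $m\ge 2r+1$, and Mourrain [19] analyzed arbitrary smoothness with the homological methods of Billera [2]. The formula for $m\ge2r+1$ was recently proved for all T-meshes of a rectangle, including those with cycles [23]. For higher smoothness the dimension can be unstable [1, 14], even on hierarchical meshes [12]. In the plane, therefore, raising the degree removes the instability.

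Less is known in space. Li, Deng and Chen [15] extended the formula for $m\ge2r+1$ to hierarchical three-dimensional T-meshes, and Zeng and Deng [22] considered maximal smoothness. Pettersen's formula [20] holds in any number of variables, but contains homological terms that are known to vanish only under additional hypotheses; see [8, 16]. To our knowledge, it has remained open whether $m\ge2r+1$, or any stronger condition on the degree, makes the dimension combinatorial on general three-dimensional T-meshes.

Here we answer this question in the negative. For every degree and smoothness, and every matrix $M$ of integer polynomials, we construct a mesh on which the dimension equals a constant plus a fixed multiple of the nullity of $M$ (Theorem 6.1). The identity holds for all positions of the knots, which allows us to determine the complexity of deciding instability (Corollary 6.3). Encoding arithmetic in incidence constraints goes back to von Staudt and underlies Mnëv's universality theorem [17]. For smooth splines such constructions produce noncommuting matrices, and we recover scalar arithmetic with a central polynomial of Regev and Formanek [9].

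Section 2 fixes notation and outlines the argument. Sections 3 and 4 treat univariate splines on graphs, and Section 5 realizes these graphs by T-meshes. The main results are in Section 6. Section 7 gives conditions for stability, and Section 8 contains examples.

## 2. T-meshes, graphs and their splines

### 2.1. T-meshes

**Definition 2.1 (T-mesh).** A T-mesh $\mathcal T$ in $\mathbb R^n$ is a finite set of closed, $n$-dimensional, axis-parallel boxes, called cells, whose interiors are disjoint and whose union is a box. Its *knots* in direction $i$ are the endpoints of the projections of the cells to the $x_i$-axis.

Replacing the knots in each direction by another strictly increasing sequence gives a T-mesh of the same *type*. We denote the set of all such knot choices by $\mathcal K(\mathcal T)$, and the mesh with knots $\kappa\in\mathcal K(\mathcal T)$ by $\mathcal T(\kappa)$. Meshes of the same type have the same incidences and coplanarities. As input to an algorithm, a type is given by its mesh with knots $0,1,2,\dots$

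### 2.2. Spline spaces

Let $\mathcal P_m$ be the space of real univariate polynomials of degree at most $m$. Throughout, $\mathbf m$ and $\mathbf r$ are integer vectors with $0\le r_i<m_i$, and $\mathcal P_{\mathbf m}=\mathcal P_{m_1}\otimes\dots\otimes\mathcal P_{m_n}$.

**Definition 2.2 (Spline space).** The space $\mathcal S^{\mathbf r}_{\mathbf m}(\mathcal T)$ consists of the piecewise polynomial functions with pieces $f_\sigma\in\mathcal P_{\mathbf m}$, $\sigma\in\mathcal T$, such that
$$(x_i-a)^{r_i+1}\mid f_\sigma-f_{\sigma'}$$
whenever $\sigma\cap\sigma'$ is an $(n-1)$-dimensional subset of the hyperplane $x_i=a$. The type of $\mathcal T$ is *stable* if $\dim \mathcal S^{\mathbf r}_{\mathbf m}(\mathcal T(\kappa))$ is constant on $\mathcal K(\mathcal T)$.

We write $x,y,z$ for $x_1,x_2,x_3$. For a planar mesh, $\mathcal S(\mathcal T)$ is the space of degree $(m_1,m_2)$ and smoothness $(r_1,r_2)$.

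We use the following facts about the B-spline basis on a planar tensor-product grid [3]. Each B-spline $\beta$ is *active*, meaning not identically zero, on a block of at most $m_1+1$ consecutive columns and $m_2+1$ consecutive rows. This block does not depend on the knot values. The B-splines active on a cell restrict to a basis of the polynomials there. Hence, writing $c_\beta$ for the coefficient of $\beta$, a grid spline $f$ and a polynomial $P$ satisfy
$$f=P\text{ on }\sigma\iff c_\beta(f)=c_\beta(P)\text{ for all }\beta\text{ active on }\sigma. \tag{2.1}$$

### 2.3. Splines on labelled graphs

For integers $d,s\ge1$, put
$$V=\mathcal P_{d+s-1},\qquad I_a=(x-a)^s\mathcal P_{d-1}\quad(a\in\mathbb R),\qquad I_\infty=\mathcal P_{d-1}.$$

**Definition 2.3 (Graph splines).** A *labelled graph* $G$ is a finite connected multigraph with a label on each edge. A *placement* $\mathbf a$ assigns distinct points of $\mathbb R\cup\{\infty\}$ to the labels; we use the same letter for a label and its point. A spline on $G$ assigns $f_u\in V$ to each node $u$ so that $f_u-f_w\in I_a$ for every edge $uw$ with label $a$. The dimension of the space of these splines is denoted by $\nu_{d,s}(G;\mathbf a)$.

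These are generalized splines in the sense of [11], with bounded degree. Loops impose no condition and are discarded. If $V$ is viewed as a space of binary forms, $I_a$ consists of the forms vanishing to order $s$ at $a$. Thus $\nu_{d,s}(G;\mathbf a)$ is invariant under Möbius transformations of $\mathbf a$.

### 2.4. Outline of the argument

When $d=s$, any two of the spaces $I_a$ are complementary. A graph can then impose any linear system whose coefficients are polynomials in the associated projections, and suitable polynomials act as scalars that encode cross-ratios. The Euclidean algorithm transfers the result to arbitrary $d$ and $s$.

Where two differently subdivided layers of boxes meet, a spline restricts to a single polynomial on each chain of overlapping cells. These chains need not form rectangles. We arrange them to play the role of the nodes of a planar graph, with $d=m_1-r_1$ and $s=r_1+1$.

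## 3. Graph splines in the balanced case

In this section $d=s=g$ and $N=2g=\dim V$. For $a\ne b$ we have $V=I_a\oplus I_b$. Let $\pi_{ab}$ be the projection onto $I_a$ along $I_b$.

### 3.1. The projections

**Lemma 3.1.** *Let $a_0,\dots,a_N$ be distinct points.*

*(a) The operators $\pi_{a_0a_1},\dots,\pi_{a_0a_N}$ are linearly independent. Let $\tau$ be a Möbius transformation with $\tau(a_0)=\infty$, and let $\ell_1,\dots,\ell_N$ be the Lagrange polynomials for the nodes $\tau(a_1),\dots,\tau(a_N)$. Then*
$$\pi_{a_0b}=\sum_{j=1}^N\ell_j(\tau(b))\,\pi_{a_0a_j}\qquad(b\ne a_0).$$

*(b) The products $\pi_{a_ia_j}\pi_{a_ka_l}$ span $\operatorname{End}V$.*

*Proof.* (a) We may assume that $a_0=\infty$ and that $\tau$ is the identity. Then $\pi_{\infty b}f$ is the Taylor polynomial of $f$ of degree $g-1$ at $b$. For $f=x^j$ it is homogeneous of degree $j$ in $(x,b)$. Therefore
$$\pi_{\infty b}=\sum_{k=0}^{N-1}b^kC_k,$$
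where $C_k$ sends $x^j$ to a multiple of $x^{j-k}$, and to zero if $j<k$. We have $C_01=1$ and
$$\frac{\partial}{\partial b}\,\pi_{\infty b}f=\frac{f^{(g)}(b)}{(g-1)!}(x-b)^{g-1}.$$
Taking $f=x^g$ shows that $C_1,\dots,C_g$ are nonzero, and taking $f=x^{N-1}$ shows the same for $C_g,\dots,C_{N-1}$. The $C_k$ lower degrees by different amounts, so they are independent. Both claims now follow by Lagrange interpolation in $b$.

Note also that the span of the $\pi_{\infty a_j}$ contains $C_{N-1}$, whose kernel is $\mathcal P_{N-2}$ and whose image is $\mathcal P_0$.

(b) Let $W$ be the span of the $\pi_{a_ia_j}$. It contains $1=\pi_{a_0a_1}+\pi_{a_1a_0}$. Let $b$ be a real number different from all $a_i$. By (a), $W$ contains every $\pi_{a_ib}$, and hence every $\pi_{ba_i}=1-\pi_{a_ib}$.

Moving $b$ to infinity and using the observation on $C_{N-1}$, we find that $W$ contains
$$E_b:f\mapsto f(b)(x-b)^{N-1}.$$
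Now $E_bE_cf=(b-c)^{N-1}f(c)(x-b)^{N-1}$. As $b$ and $c$ range over two disjoint sets of $N$ such numbers, these products form a basis of $\operatorname{End}V$. ∎

### 3.2. Cross-ratios as scalar operators

An *expression* is a formula built from $0$, $1$ and the symbols $\pi_{ab}$ by addition, subtraction and multiplication. Each placement turns it into an element of $\operatorname{End}V$. We identify real numbers with scalar operators, and use the following result, conjectured by Regev.

**Theorem 3.2 (Formanek [9]; see also [10, §5.7]).** *There is a multilinear noncommutative polynomial $R(X_1,\dots,X_{N^2};Y_1,\dots,Y_{N^2})$ with integer coefficients, alternating in the $X_i$ and in the $Y_i$, whose values on real $N\times N$ matrices are scalar and not all zero.*

Let $\Delta$ be the determinant of an $N^2$-tuple with respect to a fixed basis of $\operatorname{End}V$. The alternating property gives
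$$R(X;Y)=\theta\,\Delta(X)\Delta(Y) \tag{3.1}$$
for a constant $\theta\ne0$.

Fix $k\ge1$ and labels $a_0,\dots,a_N,b_0,\dots,b_{2k}$. Define
$$t_i=\frac{(b_i-a_2)(b_0-a_1)}{(b_i-a_1)(b_0-a_2)}\quad(0\le i\le 2k),\qquad \xi_i=t_{2i}-2t_{2i-1}+t_{2i-2}\quad(1\le i\le k). \tag{3.2}$$
The $t_i$ are cross-ratios, and $t_0=1$. We write $\xi=(\xi_1,\dots,\xi_k)$.

**Proposition 3.3.** *There are expressions $A_i,B_i$, of size bounded in terms of $g$, such that for every placement $B_i$ is a nonzero scalar and $A_i=t_iB_i$.*

*Proof.* Let $X$ range over the $N^2$-tuples of expressions that begin with $\pi_{a_0a_1},\dots,\pi_{a_0a_N}$ and whose remaining entries are products as in Lemma 3.1(b). By that lemma, for every placement at least one such tuple is a basis of $\operatorname{End}V$. Hence
$$\eta:=\theta\sum_X\Delta(X)^2\ne0.$$

For $j\in\{1,2\}$, let $X^{j,i}$ be $X$ with its $j$-th entry replaced by $\pi_{a_0b_i}$. Lemma 3.1(a) gives $\Delta(X^{j,i})=\ell_j(\tau(b_i))\Delta(X)$. By (3.1), the expression
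$$L_{j,i}:=\sum_XR(X^{j,i};X)$$
has the scalar value $\eta\,\ell_j(\tau(b_i))$. This is nonzero because $b_i$ differs from $a_0,\dots,a_N$.

The quotient $\ell_1(u)/\ell_2(u)$ is a constant multiple of $(u-\tau(a_2))/(u-\tau(a_1))$. Since $\tau$ preserves cross-ratios, we may take $A_i=L_{1,i}L_{2,0}$ and $B_i=L_{2,i}L_{1,0}$. ∎

### 3.3. Linear systems as planar graphs

**Lemma 3.4.** *Let $E$ be a $p\times q$ matrix of expressions, with at least three labels available. There is a labelled graph $G$, of size linear in that of $E$, such that for every placement*
$$\nu_{g,g}(G;\mathbf a)=N+\dim\ker\big(E(\mathbf a):V^q\to V^p\big).$$

*Proof.* Start with nodes $o,u_1,\dots,u_q$ and no edges. Constant splines account for the term $N$, so we normalize $f_o=0$.

Given nodes with values $f$ and $h$, join a new node to the first by an edge labelled $a$, and to the second by an edge labelled $b\ne a$. Its value must be the unique point
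$$[f,h]_{ab}\in(f+I_a)\cap(h+I_b).$$
This step adds neither a constraint on earlier nodes nor a degree of freedom. It provides the following operations, where $a,b,c$ are distinct labels.

- *Projection.* We have $\pi_{ab}f=[0,f]_{ab}$.
- *Addition.* If $h\in I_a$, then $[\pi_{bc}f,h]_{ab}=\pi_{bc}f+h$, and so $f+h=[f,[\pi_{bc}f,h]_{ab}]_{ac}$.
- *Negation.* If $h\in I_a$, then $\pi_{ca}\pi_{bc}h=-\pi_{cb}h$ and $\pi_{ba}\pi_{cb}h=-\pi_{bc}h$. The sum of these is $-h$.

For addition and negation with general $h$, treat the summands of $h=\pi_{ab}h+\pi_{ba}h$ in turn.

By induction on an expression $e$, a node with value $f$ thus yields a node with value $ef$. Construct a node with value $\sum_jE_{ij}f_{u_j}$ for each row $i$, and force it to vanish by joining it to $o$ with two differently labelled edges. Finally, add the nodes $[0,f_{u_j}]_{ab}$ to ensure connectedness. ∎

**Lemma 3.5.** *With at least three labels available, any labelled graph $G$ can be converted in polynomial time into a planar labelled graph $G'$ such that $\nu_{g,g}(G';\mathbf a)-\nu_{g,g}(G;\mathbf a)$ is independent of $\mathbf a$.*

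*Proof.* Draw $G$ with polynomially many crossings, each transversal and involving two different edges.

Suppose two edges labelled $a$ cross. On one of them, insert a node on each side of the crossing. Replace the piece between these nodes by two parallel edges with distinct labels $b,c\ne a$. The two new values are then equal and free in a coset of $I_a$, so the dimension increases by $g$.

After this is done at every such crossing, only differently labelled edges cross. Turn each crossing into a node, keeping the labels on the four pieces. Its value is the unique common point of two cosets of complementary subspaces, so the dimension is unchanged. ∎

## 4. Graph splines of arbitrary degree and smoothness

Each step of the Euclidean algorithm on $(d,s)$ corresponds to a parallel or series extension of the graph.

**Lemma 4.1.** *Let $G$ be a planar labelled graph with $v$ nodes, and let $c$ be a new label.*

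*(a) If $d>s$, let $G'$ be obtained by adding an edge labelled $c$ parallel to every edge. Then*
$$\nu_{d,s}(G';\mathbf a)=\nu_{d-s,s}(G;\mathbf a)+s.$$

*(b) If $s>d$, let $G'$ be obtained by replacing every edge, labelled $a$ say, by a path with labels $a,c$. Then*
$$\nu_{d,s}(G';\mathbf a)=\nu_{d,s-d}(G;\mathbf a)+dv.$$

*In both cases $G'$ is planar.*

*Proof.* Planarity is clear.

(a) We may assume all points are finite. Normalize $f_o=0$ at one node. By connectedness, $f_u=(x-c)^sh_u$ with $h_u\in\mathcal P_{d-1}$ for every $u$. An edge $uw$ labelled $a\neq c$ requires exactly that $(x-a)^s$ divide $h_u-h_w$. Thus the normalized spaces are isomorphic. The constant splines contribute $d+s$ and $d$, respectively.

(b) We may assume $c=\infty$. Since $s>d$, we have $I_a\cap I_\infty=0$. The middle node of the path from $u$ to $w$ can therefore be given a value if and only if $f_u-f_w\in I_a+I_\infty$, and this value is unique.

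The $d$-th derivative maps $V$ onto $\mathcal P_{s-1}$ with kernel $I_\infty$. It maps $I_a$ injectively, and hence bijectively, to $(x-a)^{s-d}\mathcal P_{d-1}$. So the conditions say that $(f_u^{(d)})$ is a spline on $G$ for the pair $(d,s-d)$. Each node of $G$ contributes $d$ constants of integration. ∎

For a real matrix $M$, let $\operatorname{null}M$ denote the dimension of its kernel.

**Proposition 4.2.** *Let $d,s\ge1$ and $g=\gcd(d,s)$, and let $M$ be a matrix over $\mathbb Z[\xi_1,\dots,\xi_k]$. There are a planar labelled graph $G$ and an integer $C$ such that, for every placement,*
$$\nu_{d,s}(G;\mathbf a)=C+2g\operatorname{null}M(\xi(\mathbf a)),$$
*with $\xi$ given by (3.2). For fixed $d,s$ and entries of bounded degree, $G$ and $C$ are computable in polynomial time.*

*Proof.* Let $e$ bound the total degrees of the entries of $M$. By Proposition 3.3, the entries of
$$(B_1\cdots B_{2k})^eM(\xi)$$
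are integer polynomials in the scalars $A_i,B_i$, and hence are expressions. The prefactor never vanishes, so the resulting operator has a kernel of dimension $2g\operatorname{null}M(\xi)$.

Lemmas 3.4 and 3.5 give the claim for the pair $(g,g)$. Lemma 4.1, applied along the subtractive Euclidean algorithm in reverse, gives it for $(d,s)$.

An integer has an expression of size linear in its binary length, and the number of Euclidean steps depends only on $d$ and $s$. This gives the time bound. ∎

## 5. From planar graphs to T-meshes

In this section $n=3$, $d=m_1-r_1$ and $s=r_1+1$. Let $G$ be a planar labelled graph with at least one edge, and list its labels as $c_1,\dots,c_K$ in any prescribed order.

### 5.1. Meshes with two layers

**Lemma 5.1.** *Let $\mathcal T^-$ and $\mathcal T^+$ be T-meshes of the same rectangle, and let $\mathcal T$ consist of the layers $\mathcal T^-\times[z_0,z_1]$ and $\mathcal T^+\times[z_1,z_2]$. Then*
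$$\dim\mathcal S^{\mathbf r}_{\mathbf m}(\mathcal T)=(m_3-r_3)\big(\dim\mathcal S(\mathcal T^-)+\dim\mathcal S(\mathcal T^+)\big)+(r_3+1)\dim\big(\mathcal S(\mathcal T^-)\cap\mathcal S(\mathcal T^+)\big).$$

*Proof.* On the two layers write $f=\sum_{j=0}^{m_3}f_j^\pm(x,y)(z-z_1)^j$. Smoothness within the layers means $f_j^\pm\in\mathcal S(\mathcal T^\pm)$. Smoothness between them means $f_j^-=f_j^+$ for $j\le r_3$. ∎

**Lemma 5.2.** *Suppose a planar T-mesh is obtained from a tensor-product grid by merging cells only within rows, or only within columns. Then the dimension of its spline space does not depend on the knots of the grid.*

*Proof.* Consider merging within rows. Let $Y$ be the univariate spline space of the grid in the variable $y$. Every grid spline has a unique representation
$$f=f_0+\sum_a(x-a)_+^s\,h_a,\qquad f_0\in\mathcal P_{m_1}\otimes Y,\quad h_a\in\mathcal P_{d-1}\otimes Y,$$
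where $a$ runs over the interior $x$-knots. Merging two cells across $x=a$ requires $h_a$ to vanish on their row. The functions in $Y$ that vanish on given rows are spanned by the B-splines inactive on those rows. Their number does not depend on the knots. ∎

### 5.2. A normal form for planar graphs

A partition of $\{1,\dots,H\}$ is *noncrossing* if there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another. The intervals spanned by two blocks are then disjoint or strictly nested. We introduce a mark $*$ and put $I_*=0$.

**Lemma 5.3.** *One can compute in polynomial time an integer $H$, two noncrossing partitions $\mathcal L,\mathcal R$ of $\{1,\dots,H\}$, and marks $\lambda(h)\in\{c_1,\dots,c_K,*\}$ with the following property. For every placement, the space of splines on $G$ is isomorphic to the space of families $(f_B)_{B\in\mathcal L\sqcup\mathcal R}$ in $V$ satisfying*
$$f_{L(h)}-f_{R(h)}\in I_{\lambda(h)}\qquad(1\le h\le H). \tag{5.1}$$
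*Here $L(h)\in\mathcal L$ and $R(h)\in\mathcal R$ are the blocks containing $h$.*

*Proof.* Subdivide each edge once to obtain a simple graph. Take a plane straight-line drawing of it [5], sheared so that the vertices have distinct abscissae. Draw a long vertical segment between each two consecutive abscissae. Join these segments alternately above and below the drawing, and extend both ends to infinity. The result is a simple curve $\Gamma$ that avoids the nodes and crosses every edge of $G$.

Number the crossings $1,\dots,H$ along $\Gamma$. The components of $G\setminus\Gamma$ on either side of $\Gamma$ partition the crossings. Since they are disjoint connected subsets of a topological half-plane, both partitions are noncrossing.

Each component contains at most one node of $G$. On each edge of $G$, mark one crossing with the label of the edge and all others with $*$. Eliminating the equalities imposed by $*$ turns (5.1) into the defining conditions for splines on $G$. ∎

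### 5.3. The mesh

Put $\omega=\max(m_1,m_2)+1$, and write $\|B\|=\max B-\min B+1$ for a block $B$. Group the cells of a sufficiently large planar grid into $2\times2$ *tiles*, indexed by column and row $(i,j)$. For $1\le i\le K$, let $x=c_i$ be the grid line between tile columns $i-1$ and $i$. Each choice of knots then gives a placement $\mathbf a$ with $c_1<\dots<c_K$.

We use the following tiles.

- *Wire $h$* consists of the tiles $(i,\omega h)$ with $-\omega\|L(h)\|\le i\le K+\omega\|R(h)\|$.
- The *bar* of a block $B$ occupies the rows from $\omega\min B$ to $\omega\max B$. It lies in column $-\omega\|B\|$ if $B\in\mathcal L$, and in column $K+\omega\|B\|$ if $B\in\mathcal R$.

Split wire $h$ into a left and a right half at the line $x=\lambda(h)$, or at $x=c_1$ if $\lambda(h)=*$. The *region* $\Omega_B$ consists of the bar of $B$ and the halves of the wires $h\in B$ on its side.

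We *link* consecutive tiles along every bar and every half-wire. The two halves of wire $h$ are linked if and only if $\lambda(h)=*$.

**Definition 5.4 (The mesh of a graph).** The planar mesh $\mathcal T^+$ is obtained from the grid in two steps.

1. In every used tile, merge the two lower cells, and merge the two upper cells.
2. For every link between tiles $(i,j)$ and $(i+1,j)$, merge their lower halves if $i$ is even, and their upper halves if $i$ is odd.

The mesh $\mathcal T^-$ is defined in the same way from the vertical links, with rows and columns interchanged. We denote by $\mathcal T_G$ the T-mesh with layers $\mathcal T^-$ and $\mathcal T^+$.

Each half of a tile takes part in at most one merge in step 2. Thus every cell is a box made of at most four grid cells. Every grid line survives in one of the layers, so the $x$- and $y$-knots of $\mathcal T_G$ are those of the grid.

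**Lemma 5.5.** *If a B-spline of the grid is active on cells of two different regions, these cells lie in the two halves of one wire.*

*Proof.* A B-spline cannot be active on two tiles whose rows or columns differ by at least $\omega$. Different wires are at least $\omega$ rows apart, so it remains to consider bars. By symmetry, take the bar of $B\in\mathcal L$.

This bar is at least $\omega$ columns away from all right halves and right bars. Now let $B'\ne B$ be a block of $\mathcal L$.

- If the intervals of $B$ and $B'$ are disjoint, $\Omega_{B'}$ is at least $\omega$ rows away.
- If $B'$ is nested in $B$, then $\|B'\|<\|B\|$, and $\Omega_{B'}$ is at least $\omega$ columns away.
- If $B$ is nested in $B'$, the bar of $B'$ is at least $\omega$ columns away. No element of $B'$ lies in the interval of $B$, so its wires are at least $\omega$ rows away. ∎

**Proposition 5.6.** *There is an integer $C$ such that, for all $\kappa\in\mathcal K(\mathcal T_G)$,*
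$$\dim\mathcal S^{\mathbf r}_{\mathbf m}(\mathcal T_G(\kappa))=C+(m_2+1)(r_3+1)\,\nu_{d,s}(G;\mathbf a).$$

*Proof.* By Lemmas 5.1 and 5.2, it suffices to show that $U=\mathcal S(\mathcal T^-)\cap\mathcal S(\mathcal T^+)$ has dimension $(m_2+1)\nu_{d,s}(G;\mathbf a)$ plus a constant.

The space $U$ consists of the grid splines that have a single polynomial piece on each used tile, with equal pieces on linked tiles. Each $f\in U$ therefore equals one polynomial $P_B$ on $\Omega_B$, and
$$P_{L(h)}-P_{R(h)}\in I_{\lambda(h)}\otimes\mathcal P_{m_2}\qquad(1\le h\le H). \tag{5.2}$$
By Lemma 5.3, the solutions of (5.2) form a space of dimension $(m_2+1)\nu_{d,s}(G;\mathbf a)$. By (2.1), the kernel of $f\mapsto(P_B)$ is spanned by the B-splines inactive on all used tiles, whose number is independent of $\kappa$.

It remains to show that every solution of (5.2) is attained. Give a B-spline $\beta$ the coefficient $c_\beta(P_B)$ if it is active on a cell of $\Omega_B$, and zero if it is active on no region.

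To see that this is consistent, suppose $\beta$ is active on two regions. By Lemma 5.5 it is active on both halves of a wire $h$. Put $P=P_{L(h)}-P_{R(h)}$. If $\lambda(h)=*$, then $P=0$. Otherwise, the function equal to $P$ on the left of $x=\lambda(h)$ and to zero on the right is a grid spline. Applying (2.1) on both sides of that line gives $c_\beta(P)=0$.

The spline with these coefficients equals $P_B$ on each $\Omega_B$, and hence belongs to $U$. ∎

The comparison of B-spline coefficients across a grid line is a form of the contact characterization used in [18].

## 6. Universality of the dimension

**Theorem 6.1 (Universality).** *Let $n\ge3$ and $0\le r_i<m_i$ for $1\le i\le n$. Put*
$$\gamma=2\gcd(m_1+1,r_1+1)\,(m_2+1)(r_3+1)\prod_{i>3}(m_i+1).$$
*For every matrix $M$ over $\mathbb Z[\xi_1,\dots,\xi_k]$ there are a T-mesh $\mathcal T$ in $\mathbb R^n$, an integer $C$, and a surjective map $\xi:\mathcal K(\mathcal T)\to\mathbb R^k$ such that*
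$$\dim\mathcal S^{\mathbf r}_{\mathbf m}(\mathcal T(\kappa))=C+\gamma\operatorname{null}M(\xi(\kappa))\qquad\text{for all }\kappa\in\mathcal K(\mathcal T).$$
*Moreover:*

*(a) The components of $\xi$ are rational functions of the knots, with rational coefficients.*

*(b) The mesh is obtained from a box by repeatedly cutting a cell in two. Each cell is a union of at most four cells of the tensor-product grid on its knots.*

*(c) For fixed $n,\mathbf m,\mathbf r$ and entries of bounded degree, $\mathcal T$ and $C$ are computable from $M$ in polynomial time.*

*Proof.* Taking the product with an interval in direction $i>3$ multiplies the dimension by $m_i+1$, so we may assume $n=3$.

Apply Proposition 4.2 with $d=m_1-r_1$ and $s=r_1+1$, for which $g=\gcd(m_1+1,r_1+1)$. Order the labels as
$$a_0,\dots,a_N,\ b_0,\dots,b_{2k},$$
followed by those introduced in Lemma 4.1, and let $\mathcal T=\mathcal T_G$. Proposition 5.6 gives the dimension formula.

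Claims (a) and (c) follow from the construction, since all additive constants are explicit counts. For (b), first separate the layers, then cut the upper layer into rows and the lower one into columns, and finally cut each strip into its cells.

To prove surjectivity, let $\xi\in\mathbb R^k$. Every real number is a difference of two positive numbers, so there are $1=t_0<t_1<\dots<t_{2k}$ satisfying the second equation in (3.2). Choose $0<\varepsilon<1/t_{2k}$ and set
$$a_1=0,\qquad a_2=1,\qquad b_i=\frac1{1-\varepsilon t_i}.$$
Then $a_2<b_0<\dots<b_{2k}$, and the first equation in (3.2) holds. The other knots can be inserted anywhere in the required order. ∎

**Corollary 6.2 (Instability in every degree).** *Let $n\ge3$ and $0\le r_i<m_i$.*

*(a) For every $p\geq1$ there is a T-mesh with equally spaced knots and aspect ratios at most $4$ whose spline dimension drops by at least $p$ under suitable arbitrarily small perturbations of the knots.*

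*(b) There is an unstable type whose dimension is the same for all rational knots.*

*Proof.* (a) Take $k=1$. For unit knot spacing, consecutive labels are two units apart, so $\xi_1$ has a rational value $u/v$ that does not depend on $M$. Let $M$ be $(v\xi_1-u)$ times the $p\times p$ identity matrix. The nonconstant rational function $\xi_1$ takes other values arbitrarily near these knots.

(b) Take $M=(\xi_1^2-2)$. ∎

Recall that $\exists\mathbb R$ is the class of problems reducible in polynomial time to deciding existential sentences over the reals. It contains NP. Deciding whether an integer polynomial of degree at most four has a real zero is $\exists\mathbb R$-complete [4, 21].

**Corollary 6.3 (Complexity).** *Fix $n\ge3$ and $0\le r_i<m_i$.*

*(a) Deciding whether a type is unstable is $\exists\mathbb R$-complete.*

*(b) Deciding whether a square matrix of integer affine-linear forms has identically zero determinant reduces in polynomial time to computing the generic, that is, minimal, dimension for a type.*

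*Proof.* (a) Let $F\ne0$ have degree at most four, and take $M=(F)$. The resulting type is unstable exactly when $F$ has a real zero.

For membership, write the smoothness conditions as a matrix $A(\kappa)$, whose entries are integer polynomials of bounded degree. Instability means that $\operatorname{rank}A(\kappa)\le j<\operatorname{rank}A(\kappa')$ for some $j,\kappa,\kappa'$. The first inequality says that $A(\kappa)$ factors through $\mathbb R^j$. The second says that $PA(\kappa')Q$ is the identity of order $j+1$ for some $P,Q$. Both are existential conditions.

(b) For such a matrix $M$, the minimal dimension equals $C$ if and only if $\det M\not\equiv0$. ∎

The problem in (b) is symbolic determinant identity testing; see [13] for its role in derandomization.

## 7. Meshes and degrees with stable dimension

In Theorem 6.1 the degree is fixed before the mesh. If the mesh is fixed first, a sufficiently large degree does give stability.

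Let $k_i$ be the number of interior knots in direction $i$. For $J\subseteq\{1,\dots,n\}$ and a choice $\mathbf p=(p_i)_{i\in J}$ of interior knots, form a graph on the cells. Two cells are joined if they share an $(n-1)$-dimensional piece of a hyperplane $x_i=p_i$ with $i\in J$. Let $N_J$ be the number of connected components of this graph, summed over all $\mathbf p$. In particular, $N_\emptyset$ is the number of cells.

**Theorem 7.1.** *If $m_i+1\ge k_i(r_i+1)$ for all $i$, then*
$$\dim\mathcal S^{\mathbf r}_{\mathbf m}(\mathcal T)=\sum_JN_J\prod_{i\in J}(r_i+1)\prod_{i\notin J}\big(m_i+1-k_i(r_i+1)\big).$$

*Proof.* Hermite interpolation at the interior knots gives
$$\mathcal P_{m_i}=W_i\oplus\bigoplus_pW_{i,p}.$$
Here $W_{i,p}$ is spanned by the $r_i+1$ fundamental polynomials at $p$, and $W_i$ consists of the multiples of $\prod_p(x_i-p)^{r_i+1}$. A polynomial is divisible by $(x_i-p)^{r_i+1}$ exactly when its component in $W_{i,p}$ vanishes.

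The smoothness conditions therefore split along the tensor product of these decompositions. In the summand $\bigotimes_{i\in J}W_{i,p_i}\otimes\bigotimes_{i\notin J}W_i$, they say that the pieces agree on each component of the graph associated with $(J,\mathbf p)$. Summing the dimensions gives the formula. ∎

The second condition is geometric. The *join* of two T-meshes of a rectangle is the partition obtained by uniting cells with overlapping interiors, transitively.

**Proposition 7.2.** *Let $n=3$ and $m_i\ge2r_i+1$ for all $i$. Suppose $\mathcal T$ consists of layers $\mathcal T_j\times[z_{j-1},z_j]$, $1\le j\le p$, and that the join of any two consecutive $\mathcal T_j$ consists of rectangles. Then the type of $\mathcal T$ is stable.*

*Proof.* Put $S_j=\mathcal S(\mathcal T_j)$, $S_0=S_1$ and $S_{p+1}=S_p$. Hermite interpolation at both ends of each layer gives
$$\dim\mathcal S^{\mathbf r}_{\mathbf m}(\mathcal T)=(r_3+1)\sum_{j=0}^p\dim(S_j\cap S_{j+1})+(m_3-2r_3-1)\sum_{j=1}^p\dim S_j.$$
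Each intersection is the spline space of a join, which by hypothesis is a planar T-mesh. By [23], the dimension on any T-mesh of a rectangle depends only on its type when $m_1\ge2r_1+1$ and $m_2\ge2r_2+1$. ∎

## 8. Examples

The first example illustrates Theorem 7.1. The other two apply Proposition 5.6 to a graph with four nodes, and do not need central polynomials.

**Example 8.1.** Cut a box into two layers. Cut the upper layer once in $x$ and the lower one once in $y$. Then
$$N_\emptyset=4,\qquad N_{\{1\}}=N_{\{2\}}=3,\qquad N_{\{1,2\}}=2,$$
and $N_J=1$ for the four sets containing $3$. For continuous trilinear splines, Theorem 7.1 gives dimension $16$. Lemma 5.1 gives the same value, $6+6+4$.

**Example 8.2 (Continuous trilinear splines).** Let $G$ be the complete graph on nodes $o,u,w,t$, labelled as follows.

| Edges | $ou,\ wt$ | $ot$ | $ow,\ ut$ | $uw$ |
|---|---|---|---|---|
| Label | $c_1$ | $c_2$ | $c_3$ | $c_4$ |

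A normal form as in Lemma 5.3 has $H=8$ and
$$\mathcal L=\{123,\ 48,\ 567\},\qquad\mathcal R=\{178,\ 26,\ 345\},\qquad\lambda=(c_1,c_2,c_3,c_4,c_1,*,c_3,*).$$
The blocks $123$, $567$, $178$ and $345$ represent $o$, $t$, $u$ and $w$. Definition 5.4 now specifies the mesh.

Let $d=s$, and move $c_1,c_2,c_3,c_4$ to $\infty,\rho,0,1$, where
$$\rho=\frac{(c_2-c_3)(c_4-c_1)}{(c_2-c_1)(c_4-c_3)}.$$
For increasing knots, $\rho$ takes every negative value. Let $T_a:I_0\to I_\infty$ be the linear map whose graph is $I_a$. With $f_o=0$, the conditions are
$$f_u\in I_\infty,\qquad f_w\in I_0,\qquad f_t=f_u+f_w\in I_\rho,\qquad f_u-f_w\in I_1.$$
They reduce to $(T_\rho+T_1)f_w=0$.

For $\mathbf m=(1,1,1)$ and $\mathbf r=(0,0,0)$ we have $T_ax=-a$. The dimension therefore exceeds its generic value by $2$ exactly when $\rho=-1$, for instance at $(c_1,c_2,c_3,c_4)=(0,2,3,6)$.

**Example 8.3 ($C^1$ tricubic splines).** Use the same graph with $\mathbf m=(3,3,3)$ and $\mathbf r=(1,1,1)$, the setting of trivariate PHT-splines. Now
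$$T_ax^3=-3a^2x+2a^3,\qquad T_ax^2=-2ax+a^2.$$
In the bases $(x^3,x^2)$ and $(x,1)$,
$$\det(T_\rho+T_1)=\rho^4+4\rho^3-6\rho^2+4\rho+1,$$
and the matrix is never zero. Hence the dimension exceeds its generic value by $8$ exactly when $\rho+\rho^{-1}=-2-2\sqrt3$.

## 9. Conclusions

In three or more variables, no choice of degree and smoothness makes the spline dimension a function of the mesh type. This holds even for two-layer meshes whose cells contain at most four grid cells, and on these meshes the dependence on the knots can be that of an arbitrary polynomial matrix.

Stability in space must therefore come from conditions on the mesh. Our construction uses anisotropic cells whose overlaps form non-rectangular regions, so it does not apply to octree meshes. For layered meshes with $m_i\ge2r_i+1$, excluding such regions is sufficient by Proposition 7.2. Whether the analogous condition suffices for general three-dimensional T-meshes is not settled here.

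## References

[1] D. Berdinsky, M. Oh, T. Kim, B. Mourrain, On the problem of instability in the dimension of a spline space over a T-mesh, Comput. Graph. 36 (2012) 507–513.

[2] L. J. Billera, Homology of smooth splines: generic triangulations and a conjecture of Strang, Trans. Amer. Math. Soc. 310 (1988) 325–340.

[3] C. de Boor, A Practical Guide to Splines, revised ed., Springer, 2001.

[4] L. Blum, M. Shub, S. Smale, On a theory of computation and complexity over the real numbers, Bull. Amer. Math. Soc. 21 (1989) 1–46.

[5] H. de Fraysseix, J. Pach, R. Pollack, How to draw a planar graph on a grid, Combinatorica 10 (1990) 41–51.

[6] J. Deng, F. Chen, Y. Feng, Dimensions of spline spaces over T-meshes, J. Comput. Appl. Math. 194 (2006) 267–283.

[7] J. Deng et al., Polynomial splines over hierarchical T-meshes, Graph. Models 70 (2008) 76–86.

[8] T. Dokken, T. Lyche, K. F. Pettersen, Polynomial splines over locally refined box-partitions, Comput. Aided Geom. Design 30 (2013) 331–356.

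[9] E. Formanek, A conjecture of Regev about the Capelli polynomial, J. Algebra 109 (1987) 93–114.

[10] A. Giambruno, M. Zaicev, Polynomial Identities and Asymptotic Methods, American Mathematical Society, 2005.

[11] S. Gilbert, J. Tymoczko, S. Viel, Generalized splines on arbitrary graphs, Pacific J. Math. 281 (2016) 333–364.

[12] B. Huang, Y. Xi, PH²T-splines, Part I: A reasonable mesh assumption, arXiv:2609.11443 (2026).

[13] V. Kabanets, R. Impagliazzo, Derandomizing polynomial identity tests means proving circuit lower bounds, Comput. Complexity 13 (2004) 1–46.

[14] X. Li, F. Chen, On the instability in the dimension of splines spaces over T-meshes, Comput. Aided Geom. Design 28 (2011) 420–426.

[15] X. Li, J. Deng, F. Chen, Dimensions of spline spaces over 3D hierarchical T-meshes, J. Inf. Comput. Sci. 3 (2006) 487–501.

[16] C. Manni, F. Patrizi, H. Speleers, A hitchhiker's guide to LR B-splines, arXiv:2611.30942 (2026).

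[17] N. E. Mnëv, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in: Lecture Notes in Math. 1346, Springer, 1988, 527–543.

[18] D. Mokriš, B. Jüttler, C. Giannelli, On the completeness of hierarchical tensor-product B-splines, J. Comput. Appl. Math. 271 (2014) 53–70.

[19] B. Mourrain, On the dimension of spline spaces on planar T-meshes, Math. Comp. 83 (2014) 847–871.

[20] K. F. Pettersen, On the dimension of multivariate spline spaces, technical report, SINTEF, 2013.

[21] M. Schaefer, D. Štefankovič, Fixed points, Nash equilibria, and the existential theory of the reals, Theory Comput. Syst. 60 (2017) 172–193.

[22] C. Zeng, J. Deng, On the dimension of trivariate spline spaces with the highest order smoothness on 3D T-meshes, Adv. Comput. Math. 44 (2018) 423–451.

[23] The dimension formula for spline spaces over arbitrary rectangular T-meshes, arXiv:2612.38726 (2026).
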